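\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{example}[theorem]{Example}}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\K{{\mathbb K}}
\def\J{{\mathbb J}}
\def\HH{{\mathbb H}}
\def\uu{{\mathcal U}}
\def\pp{{\mathcal P}}
\def\qq{{\mathcal Q}}
\def\ee{{\mathcal E}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{On discretization of time and scalars in a supercyclic semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

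\begin{document}
\maketitle

\begin{abstract}
Shkarin proved that a supercyclic vector $x$ of a jointly continuous
operator semigroup $\{T_t\}_{t\geq0}$ on a complex topological vector
space is supercyclic for each $T_s$ with $s>0$. We show that the
scalars can be discretized together with the time, over either field.
For instance, if there is no proper closed invariant subspace of
finite codimension, then $\{2^mT_s^nx:m\in\Z,\ n\geq 0\}$ is dense.
In general, we prove that for any semigroup of operators of the form
$zT_t$, an orbit which is dense up to a compact set of corrections is
itself dense, unless this fails in a quotient of real dimension at
most two.
\end{abstract}

{\small
\noindent{\bf MSC:} \ \ 47A16, 47D06, 31A05

\noindent{\bf Keywords:} \ \ Supercyclic semigroups, supercyclic
operators, $\Gamma$-supercyclicity, harmonic functions}

\section{Introduction}

Throughout, $\K$ is $\R$ or $\C$, $\K^*=\K\setminus\{0\}$, $\T$ is the
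unit circle and $X$ is an infinite dimensional Hausdorff topological
vector space over $\K$. The time group $\J$ is $\R$; when $\K=\C$ we
also allow $\J=\Z$, in order to cover the powers of a single operator.
We write $\J_+=\{t\in\J:t\geq0\}$. A {\it jointly continuous linear
semigroup} is a family $\{T_t\}_{t\in\J_+}$ of linear operators on $X$
such that $T_0=I$, $T_{t+s}=T_tT_s$ and the map $(t,y)\mapsto T_ty$ is
continuous. On a complete metrizable space it is enough to require
continuity in each variable. A vector $x$ is {\it supercyclic} for the
semigroup if $\{zT_tx:z\in\K,\ t\in\J_+\}$ is dense in $X$. Given
$\Gamma\subseteq\K$, we call $x$ {\it $\Gamma$-supercyclic} for an
operator $T$ if $\{\gamma T^nx:\gamma\in\Gamma,\ n\in\Z_+\}$ is dense.
The choices $\Gamma=\{1\}$ and $\Gamma=\K$ give the {\it hypercyclic}
and the {\it supercyclic} vectors of $T$.

Conejero, M\"uller and Peris \cite{cmp} showed that a vector with dense
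orbit under a continuous time semigroup is hypercyclic for every $T_s$
with $s>0$. The supercyclic counterpart was proved under a dense range
assumption by Bayart and Matheron \cite[Chapter~3]{bm}, and in full by
Shkarin \cite[Theorem~1.2]{sh}.

\begin{thma}
If $\K=\C$ and $\{T_t\}_{t\in\R_+}$ is a jointly continuous linear
semigroup on $X$, then the semigroup and each $T_s$ with $s>0$ have the
same supercyclic vectors.
\end{thma}

For $\K=\R$ this is false, by an example of Bernal-Gonz\'alez and
Grosse-Erdmann \cite{bg} in which a rotation of the plane is a direct
summand.

Theorem~A thins out the times but keeps all the scalars. The scalars
have been studied separately. Le\'on-Saavedra and M\"uller \cite{lm}
proved that their arguments can be discarded: supercyclic vectors of an
operator whose dual has no eigenvalues are $\R_+$-supercyclic. Shkarin
\cite{sh08} settled the remaining cases of $\R_+$-supercyclicity, and
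Matheron \cite{ma} developed a general theory of cocompact subsemigroups
around such results. For the moduli of the scalars there is the
following theorem of Charpentier, Ernst and Menet \cite[Theorem~A]{cem}.

\begin{thmb}
Let $\Gamma\subset\C^*$ be non-empty, bounded and bounded away from
$0$. Then every $\Gamma$-supercyclic vector of an operator on a complex
Banach space is hypercyclic.
\end{thmb}

See \cite{ab} for a semigroup version and \cite{lry} for a recent
extension to complete metrizable spaces. Question~3 of \cite{cem} asks
for which $\Gamma$ supercyclicity is equivalent to
$\Gamma$-supercyclicity. It is answered there, vector by vector, when
the dual operator has a unimodular eigenvalue. The cases of no
eigenvalue and of a non-unimodular eigenvalue are left open.

We treat times and scalars at once. Let $G=\K^*\times\J$, with the group
law $(z,t)(z',t')=(zz',t+t')$, and let $G_+=\K^*\times\J_+$. An element
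$g=(z,t)$ of $G_+$ acts on $X$ by $gy=zT_ty$, and $t$ is called its
{\it time}. For $w\in\C$, put $\K_w=\R$ if $\K=\R$ and $w\in\R$, and
$\K_w=\C$ otherwise. We call $w$ an {\it exponent} of the semigroup if
there is a continuous $\K$-linear surjection $f:X\to\K_w$ with
\begin{equation}\label{expo}
f(T_ty)=e^{wt}f(y)\qquad(y\in X,\ t\in\J_+).
\end{equation}
A supercyclic semigroup has an exponent exactly when it has a proper
closed invariant subspace of finite codimension; see the proof of
Lemma~\ref{range}.

\begin{theorem}\label{main}
Let $\{T_t\}_{t\in\J_+}$ be a jointly continuous linear semigroup on
$X$, let $\Sigma$ be any subsemigroup of $G_+$ and let $x\in X$. Suppose
that $K\Sigma x$ is dense in $X$ for some compact set $K\subset G_+$.
Then $\Sigma x$ is dense in $X$ if and only if
$\{ze^{wt}:(z,t)\in\Sigma\}$ is dense in $\K_w$ for every exponent $w$.
In particular, $\Sigma x$ is dense if there are no exponents.
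\end{theorem}

Theorem~A is the case $\Sigma=\C^*\times s\Z_+$, $K=\{1\}\times[0,s]$,
in which the condition on exponents holds automatically. Theorem~B and
the theorem of \cite{cmp} correspond to $\Sigma=\{1\}\times s\Z_+$,
in which case the hypothesis rules out exponents. Other choices of
$\Sigma$ give the next two results.

\begin{theorem}\label{scal}
Let $x$ be a supercyclic vector of a jointly continuous linear semigroup
$\{T_t\}_{t\in\J_+}$ on $X$, let $0<s\in\J$ and let $\Gamma$ be a
multiplicative subsemigroup of $\K^*$.
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] If there are no exponents and $\Gamma$ contains a number of
modulus $<1$ and a number of modulus $>1$, then $x$ is
$\Gamma$-supercyclic for $T_s$. In particular,
$\{\lambda^mT_s^nx:m\in\Z,\ n\in\Z_+\}$ is dense in $X$ whenever
$\lambda\in\K^*$ and $|\lambda|\neq1$.
\item[\rm(2)] If $w$ is an exponent, then $x$ is $\Gamma$-supercyclic for
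$T_s$ if and only if $\{\gamma e^{wsn}:\gamma\in\Gamma,\ n\in\Z_+\}$ is
dense in $\K_w$.
\end{itemize}
\end{theorem}

The condition on $\Gamma$ in (1) is sharp (Remark~\ref{sharp}). Thus the
case $\J=\Z$ settles both open cases of the question from \cite{cem} for
all $\Gamma$ that are closed under multiplication. To our knowledge, (1)
is new even for a single operator on a Hilbert space and
$\Gamma=\{2^m:m\in\Z\}$. The second consequence shows that the rotation
in \cite{bg} is the only obstruction to Theorem~A over $\R$.

\begin{theorem}\label{real}
Let $\K=\R$, let $\{T_t\}_{t\in\R_+}$ be a supercyclic jointly continuous
linear semigroup on $X$ and let $s>0$. If there is a non-real exponent
$w$ with $s\im w\in\pi\mathbb Q$, then $T_s$ is not supercyclic.
Otherwise $T_s$ and the semigroup have the same supercyclic vectors.
\end{theorem}

We follow the scheme of \cite{lm,cmp,sh08,bm,ma}, in which the failure of
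density produces a continuous circle-valued eigenfunction on the set of
supercyclic vectors. In those papers such functions are excluded by
homotopy arguments, and Lemmas~\ref{char}, \ref{lift} and~\ref{wind}
below are adaptations of them. The difficulty here is the character
$(z,t)\mapsto|z|^{ia}$. It has a continuous logarithm that does not grow
with time, so winding numbers do not detect it. (A function of this type
occurs in the proof of Theorem~B, where the scalars are confined to an
annulus.) The new ingredient, Proposition~\ref{key}, excludes this
character by potential theory.

\section{Exponents and eigenfunctions}

In this section and in Section~\ref{s4}, $\{T_t\}_{t\in\J_+}$ is a
supercyclic jointly continuous linear semigroup on $X$, $\uu$ is the set
of its supercyclic vectors and $x\in\uu$ is fixed. We put
$\pp=\K[\zeta]$. Three known facts will be used.
\begin{itemize}\itemsep=-1pt
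\item[(F1)] A finite dimensional space carrying a supercyclic operator
or a supercyclic strongly continuous linear semigroup has real dimension
at most $2$ (\cite{he} and \cite[Lemma~5.1]{sh11}).
\item[(F2)] A strongly continuous linear semigroup on an infinite
dimensional space is not supercyclic if some $T_s$ with $s>0$ is a
multiple of $I$ \cite[Lemma~2.4]{sh}. For $\J=\Z$ this is obvious.
\item[(F3)] If $A\subset X\setminus\{0\}$ is compact, then $\K A$ is
nowhere dense \cite[Lemma~2.2]{sh}.
\end{itemize}
The following lemma is a version, for both fields, of the dichotomy in
\cite[Section~2]{sh}.

\begin{lemma}\label{range}
Let $0<s\in\J$ and $p\in\pp\setminus\{0\}$. If there are no exponents,
then $p(T_s)$ has dense range. If $w$ is an exponent and
$p(e^{ws})\neq0$, then $p(T_s)$ has dense range.
\end{lemma}

\begin{proof}
The semigroup induced on the quotient by a closed invariant subspace is
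supercyclic. By (F1), there is therefore a smallest closed invariant
subspace $Y$ of finite codimension, and $\dim_\R X/Y\leq2$. If $Y=X$,
there are no exponents.

Let $Y\neq X$. If $\dim_\K X/Y=1$, then $T_t$ acts on $X/Y$ as $e^{wt}$
for some $w\in\K$. (For $\J=\Z$, note that $T_1$ has dense range, since
$\C x\cup T_1(X)$ is dense.) Otherwise $\K=\J=\R$ and $X/Y$ is a plane.
A real eigenvalue of the generator on this plane would give a fixed
point of the flow on the projective line, and then no forward orbit
would be dense. So the generator is similar to multiplication on $\C$ by
some $w\notin\R$. In both cases there is an exponent and $X/Y$ has no
non-trivial invariant subspace. Hence every $f$ as in (\ref{expo}) has
kernel $Y$.

We may assume that $p$ is irreducible. The subspace
$Z=\overline{p(T_s)(X)}$ is invariant and $p(T_s)$ vanishes on $X/Z$. If
$\deg p=1$, then $T_s$ is scalar on $X/Z$. If $\K=\R$ and $p$ has the
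non-real roots $a\pm ib$, then $b^{-1}(T_s-aI)$ is a complex structure
on $X/Z$. The induced semigroup is complex linear and supercyclic for
this structure, and $T_s$ is again scalar. By (F2), $X/Z$ is finite
dimensional, so $Z\supseteq Y$. This finishes the proof if $Y=X$.
Otherwise $Z\supseteq\ker f$ and $f(Z)\supseteq p(e^{ws})\K_w=\K_w$,
whence $Z=X$.
\end{proof}

In particular, every $T_t$ has dense range. A continuous operator with
dense range that commutes with the semigroup maps $\uu$ into $\uu$, so
$G_+\uu\subseteq\uu$. Since $T_cx\in\uu$ for all $c$, every $y\in X$ is
the limit of a net $z_\alpha T_{t_\alpha}x$ with $z_\alpha\in\K^*$ and
$t_\alpha\to\infty$.

By an {\it eigenfunction with character} $\chi$ we mean a continuous map
$\phi:\uu\to\T$ such that $\phi(x)=1$ and $\phi(gy)=\chi(g)\phi(y)$ for
$g\in G_+$, $y\in\uu$, where $\chi:G\to\T$ is a continuous homomorphism.
For a subgroup $L$ of $G$ we write $L_+=L\cap G_+$.

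\begin{lemma}\label{char}
Let $L$ be a closed subgroup of $G$ with $G/L$ compact. If $L_+x$ is not
dense in $X$, then there is an eigenfunction whose character is
non-trivial and equals $1$ on $L$.
\end{lemma}

\begin{proof}
Let $\rho:G\to Q=G/L$ be the quotient map. For $y\in\uu$ and $v\in X$,
let $F(y,v)$ be the set of $q\in Q$ for which $(v,q)$ lies in the
closure of $\{(gy,\rho(g)):g\in G_+\}$. This set is closed, and it is
non-empty because $Q$ is compact. The closure just mentioned is
invariant under the diagonal action of $G_+$, which gives
\begin{equation}\label{coc}
F(y,y')F(y',v)\subseteq F(y,v)\qquad(y,y'\in\uu,\ v\in X).
\end{equation}
So $H=F(x,x)$ is a closed subsemigroup of a compact group, and hence a
subgroup.

Suppose that $H=Q$. By (\ref{coc}), $F(x,v)=Q$ for each $v\in X$. Thus
there is a net $g_\alpha$ in $G_+$ with $g_\alpha x\to v$ and
$\rho(g_\alpha)\to1$. Choose $o_\alpha\to1$ in $G$ with
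$o_\alpha g_\alpha\in L$, and fix $l\in L$ with positive time.
Eventually $lo_\alpha\in G_+$, and $lo_\alpha g_\alpha x\to lv$ by joint
continuity. So $\overline{L_+x}$ contains the dense set $lX$, contrary
to the hypothesis.

Therefore some non-trivial character $\eta$ of $Q$ equals $1$ on $H$.
For $y\in\uu$ we have $F(x,y)F(y,x)\subseteq H$, so $\eta$ takes a single
value $\phi(y)$ on $F(x,y)$. If $y_\alpha\to y$ in $\uu$ and
$q_\alpha\in F(x,y_\alpha)$, then all cluster points of $q_\alpha$ lie
in $F(x,y)$. Hence $\phi$ is continuous. Finally,
$\rho(g)F(x,y)\subseteq F(x,gy)$, so $\phi$ is an eigenfunction with
character $\eta\circ\rho$.
\end{proof}

\section{Additive functions of polynomials}\label{s3}

This section is independent of the previous one. Its purpose is to prove
the following statement, in which multiplication is not assumed to be
continuous.

\begin{proposition}\label{key}
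Let $\pp=\K[\zeta]$ carry a Hausdorff vector space topology in which the
monomials $z\zeta^n$ $(z\in\K^*$, $n\in\Z_+)$ are dense. Let
$h:\pp\setminus\{0\}\to\R$ be continuous and satisfy $h(pq)=h(p)+h(q)$.
Then $h=0$.
\end{proposition}

Finite dimensional subspaces of $\pp$ are closed and carry their usual
topology. In particular, if $p\neq0$ is not a monomial and
$z_\alpha\zeta^{n_\alpha}\to p$, then $n_\alpha\to\infty$. The
restriction of $h$ to $\K^*$ is a continuous homomorphism, so it equals
$a\log|z|$ for some $a\in\R$. If $a=0$, then
$n_\alpha h(\zeta)\to h(p)$ for a net as above. This forces
$h(\zeta)=0$, and $h=0$ by density.

For the rest of the section we assume that $a\neq0$, and we look for a
contradiction. After dividing $h$ by $a$ and then replacing the variable
$\zeta$ by $e^{-h(\zeta)}\zeta$, we have
\begin{equation}\label{norm}
h(z\zeta^n)=\log|z|\qquad(z\in\K^*,\ n\in\Z_+).
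\end{equation}
If $\K=\R$, we extend $h$ to non-zero complex polynomials by
$h(P)=\frac12h(P\overline P)$, where $\overline P$ has the conjugate
coefficients. For either field, $h$ is now additive on the non-zero
complex polynomials and continuous on those of any bounded degree, and
(\ref{norm}) holds for $z\in\C^*$. Put
$$
u(\lambda)=h(\zeta-\lambda)\qquad(\lambda\in\C).
$$
The function $u$ is continuous and real valued, and
\begin{equation}\label{grow}
u(\lambda)-\log|\lambda|=h(\lambda^{-1}\zeta-1)\to0\quad\text{as }
\lambda\to\infty.
\end{equation}
If $P$ has leading coefficient $b$ and zeros $\lambda_j$, repeated
according to multiplicity, then
\begin{equation}\label{roots}
h(P)=\log|b|+\sum\nolimits_ju(\lambda_j).
\end{equation}
We shall show that $u$ has the mean value property, which is
incompatible with (\ref{grow}).

\begin{lemma}\label{unif}
Let $\ee$ be a finite dimensional subspace of $\pp$ and let
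$p_\alpha\to p$, where $p\in\pp\setminus\ee$. Then
$h(p_\alpha-q)-h(p-q)\to0$ uniformly in $q\in\ee$.
\end{lemma}

\begin{proof}
Let $B$ be the unit sphere of a norm on $\K\times\ee$. The function
$(P,c,q)\mapsto h(cP-q)$ is continuous on $(\pp\setminus\ee)\times B$
and $B$ is compact. So $h(cp_\alpha-q)-h(cp-q)\to0$ uniformly on $B$.
This difference does not change when $(c,q)$ is multiplied by a positive
number.
\end{proof}

The next lemma is needed only for real scalars.

\begin{lemma}\label{harm}
If $\K=\R$, then $u$ is harmonic on $\C\setminus\R$.
\end{lemma}

\begin{proof}
Since $u(\overline\lambda)=u(\lambda)$, it suffices to work in the upper
half-plane $\HH$. Let $m$ be the area measure on $\C$. For a Schwartz
function $\beta$ on $\C$, write
$\widehat\beta(A)=\int\beta(\xi)e^{-i\re(A\xi)}\,dm(\xi)$. Let
$\mathcal B$ be the space of those $\beta$ for which $\widehat\beta$ has
compact support in $\C^*$. It is invariant under translations and under
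multiplication by polynomials in $\xi$ and $\overline\xi$. Let
$\ee\cong\R^4$ be the space of real polynomials of degree at most $3$.

{\it Step 1. If $\beta\in\mathcal B$, $p\in\pp\setminus\ee$ and
$p_\alpha\to p$, then, as distributions on $\HH$,}
\begin{equation}\label{dist}
(\beta\circ p_\alpha)\,\Delta u\to(\beta\circ p)\,\Delta u .
\end{equation}

For $(\lambda,A)\in\HH\times\C^*$ let $c(\lambda,A)\in\R^4$ have the
coordinates $c_k=\re(A\lambda^k)$, $0\leq k\leq3$. Then
$\langle c(\lambda,A),q\rangle=\re(Aq(\lambda))$ for $q\in\ee$, and
$$
c_0c_2-c_1^2=-|A|^2(\im\lambda)^2\neq0,\qquad
c_{k+2}=2(\re\lambda)c_{k+1}-|\lambda|^2c_k\quad(k=0,1).
$$
The last two equations determine $\re\lambda$ and $|\lambda|^2$ as
smooth functions of $c$, and then $c_0,c_1$ determine $A$. Thus $c$ is a
diffeomorphism of $\HH\times\C^*$ onto an open set
$\Omega\subset\R^4\setminus\{0\}$.

Fix $\kappa\in C_c^\infty(\HH)$. Define a Schwartz function $\psi$ on
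$\ee$ by requiring that its Fourier transform
$\widehat\psi(c)=\int\psi(q)e^{-i\langle c,q\rangle}dq$ vanish outside
$\Omega$ and satisfy
$$
\widehat\psi(c(\lambda,A))=\kappa(\lambda)\,\widehat{\Delta\beta}(A).
$$
Then $\int\psi\,dq=0$. Comparing Fourier transforms, we see that for
$\lambda\in\HH$ the image of the measure $\psi\,dq$ under
$q\mapsto q(\lambda)$ is $\kappa(\lambda)\Delta\beta\,dm$.

Let $P\in\pp\setminus\ee$, and let $\Theta=\kappa\cdot(\beta\circ P)$,
extended by zero to $\C$. Put
$$
\Psi(\lambda)=\int_\ee\log|P(\lambda)-q(\lambda)|\,\psi(q)\,dq .
$$
For $\lambda\in\HH$,
$$
\Psi(\lambda)=\kappa(\lambda)\int\log|P(\lambda)-\xi|\,\Delta\beta(\xi)\,
dm(\xi)=2\pi\Theta(\lambda).
$$
Also $\Psi(\overline\lambda)=\Psi(\lambda)$. Hence
$\Psi(\lambda)=2\pi(\Theta(\lambda)+\Theta(\overline\lambda))$ almost
everywhere.

Let $\nu_q=\frac1{2\pi}\Delta\log|P-q|$ be the counting measure of the
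zeros of $P-q$. The degree and the leading coefficient of $P-q$ do not
depend on $q$, and its zeros are $O(1+\|q\|)$. Together with
(\ref{grow}), this justifies the use of Fubini's theorem in what
follows. The finite measure $\nu=\int\nu_q\psi(q)\,dq$ equals
$\frac1{2\pi}\Delta\Psi$. By (\ref{roots}) and the equality
$\int\psi\,dq=0$,
$$
\int_\ee h(P-q)\psi(q)\,dq=\int u\,d\nu
=2\int_\HH u\,\Delta\bigl(\kappa\cdot(\beta\circ P)\bigr)\,dm .
$$
Since $\psi$ is integrable and does not depend on $P$, Lemma~\ref{unif}
gives (\ref{dist}).

{\it Step 2.} Fix $\lambda_0\in\HH$ and put
$p=\zeta^4\bigl((\zeta-\lambda_0)(\zeta-\overline{\lambda_0})+\delta\bigr)$
and $R=e^{h(p)}$. As $\delta\downarrow0$, we have
$p(\lambda_0)=\delta\lambda_0^4\to0$ and $h(p)\to2u(\lambda_0)$. So we
can fix $\delta>0$ with $0<|p(\lambda_0)|<R$. Take monomials
$p_\alpha=z_\alpha\zeta^{n_\alpha}\to p$. Then $n_\alpha\to\infty$, and
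$|z_\alpha|\to R$ by (\ref{norm}). Multiplying by $R/|z_\alpha|$, we may
assume that $|z_\alpha|=R$. Choose $\beta_0\in\mathcal B$ with
$\beta_0(p(\lambda_0))\neq0$ and put
$$
\beta(\xi)=\xi\,(|\xi|^2-R^2)^3\beta_0(\xi).
$$
Then $\beta\in\mathcal B$ and $\beta(p(\lambda_0))\neq0$.

The functions $\beta\circ p_\alpha$ tend to $0$ with all derivatives,
uniformly on compact subsets of $\C\setminus\T$. Inside the unit disc
this holds because $\beta(0)=0$, and outside it holds because $\beta$ is
a Schwartz function. By (\ref{dist}), $(\beta\circ p)\Delta u=0$ on
$\HH\setminus\T$. Thus $\Delta u=0$ near $\lambda_0$ if
$\lambda_0\notin\T$. As $\lambda_0$ was arbitrary, the restriction of
$\Delta u$ to $\HH$ is supported in $\T$.

Now let $\lambda_0\in\T$. The distribution $\Delta u$ has order at most
$2$, since $u$ is continuous. Each $\beta\circ p_\alpha$ contains the
factor $(|\lambda|^{2n_\alpha}-1)^3$, so it vanishes on $\T$ with its
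derivatives of order at most $2$. A compactly supported distribution of
order at most $k$ annihilates every smooth function whose derivatives of
order at most $k$ vanish on its support \cite[Theorem~2.3.3]{ho}. Hence
$(\beta\circ p_\alpha)\Delta u=0$ on $\HH$, and (\ref{dist}) again shows
that $\Delta u=0$ near $\lambda_0$. By Weyl's lemma, $u$ is harmonic on
$\HH$.
\end{proof}

\begin{lemma}\label{pencil}
Let $p,q\in\pp$ be linearly independent and let $p_\alpha\to p$. Then
$h(p_\alpha-\mu q)-h(p-\mu q)\to0$ uniformly in $\mu\in\C$.
\end{lemma}

\begin{proof}
For $\K=\C$ this is Lemma~\ref{unif}. Let $\K=\R$. For
$P\in\pp\setminus\R q$, the function $H_P(\mu)=h(P-\mu q)$ is continuous
on $\C$, and $H_P(\mu)-\log|\mu|\to h(q)$ as $\mu\to\infty$.

We claim that $H_P$ is harmonic off $\R$. Cancelling a common factor
changes $H_P$ by a constant, so we may assume that $P$ and $q$ are
coprime. For $\mu\notin\R$, the polynomial $P-\mu q$ then has degree
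$\max\{\deg P,\deg q\}$ and no real zeros. Apart from finitely many
values of $\mu$, its zeros are simple and locally holomorphic in $\mu$.
By (\ref{roots}) and Lemma~\ref{harm}, $H_P$ is harmonic on
$\C\setminus\R$ minus a finite set. That set is removable by continuity,
which proves the claim.

The maximum principle in the two half-planes now gives
$\sup_\C|H_{p_\alpha}-H_p|=\sup_\R|H_{p_\alpha}-H_p|$. The right side
tends to $0$ by Lemma~\ref{unif}.
\end{proof}

\begin{lemma}\label{mean}
If $\lambda\in\K$ and $0<c<1$, then
\begin{equation}\label{mv}
u(\lambda)=\frac1{2\pi}\int_0^{2\pi}
u\bigl(\lambda+ce^{u(\lambda)}e^{i\tau}\bigr)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
For complex polynomials $p,q$ with $p\notin\T q$, put
$$
M(p,q)=\frac1{2\pi}\int_0^{2\pi}h(p-e^{i\tau}q)\,d\tau .
$$
The function $M$ is symmetric and does not change if one argument is
multiplied by a unimodular number. It satisfies $M(pr,qr)=M(p,q)+h(r)$,
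and it is continuous on pairs of bounded degree. By Lemma~\ref{pencil},
it is separately continuous in the topology of $\pp$ at every linearly
independent pair.

The factorization
$r^n\zeta^n-e^{in\tau}=\prod_{j=1}^n(r\zeta-e^{i(\tau+2\pi j/n)})$ gives
$M(z\zeta^n,1)=nM(|z|^{1/n}\zeta,1)$ for $z\neq0$ and $n\geq1$. Using
this twice, together with $h(\zeta)=0$, we obtain for $n>k\geq0$
\begin{equation}\label{ident}
M(z\zeta^n,\zeta^k)=(n-k)\,M\bigl(|z|^{\frac1{n-k}}\zeta,1\bigr)
=\frac{n-k}{n}\,M\bigl(|z|^{\frac k{n-k}}z\zeta^n,1\bigr).
\end{equation}

Let $p\in\pp\setminus\{0\}$ not be a monomial, and let
$z_\alpha\zeta^{n_\alpha}\to p$. Then $n_\alpha\to\infty$ and
$|z_\alpha|\to e^{h(p)}$, so $|z_\alpha|^{k/(n_\alpha-k)}\to1$ for each
fixed $k$. Passing to the limit in (\ref{ident}), we get
$M(p,\zeta^k)=M(p,1)$. Applied to $p/z$, this yields
$$
M(p,z\zeta^k)=M(p,|z|)\qquad(z\in\K^*,\ k\in\Z_+).
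$$
Now let $z\zeta^k$ tend to some $q\in\pp$ that is linearly independent
of $p$. Then $|z|\to e^{h(q)}$, and therefore
$M(p,q)=M(p,e^{h(q)})$. Take $q=cp+\delta$ with $\delta>0$ and let
$\delta\to0$. We arrive at
$$
M(p,ce^{h(p)})=M(p,cp)
=h(p)+\frac1{2\pi}\int_0^{2\pi}\log|1-ce^{i\tau}|\,d\tau=h(p).
$$
For $p=\zeta-\lambda$ with $\lambda\in\K^*$, this is (\ref{mv}). The
case $\lambda=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{key}$]
By Lemmas~\ref{harm} and~\ref{mean}, the value of $u$ at any point of
$\C$ equals its mean over every sufficiently small circle centred at that
point. Hence the set where $u$ attains its minimum is open. By
(\ref{grow}) and the continuity of $u$, this set is also non-empty and
compact. This is impossible, so the case $a\neq0$ does not occur.
\end{proof}

\section{Cocompact subgroups}\label{s4}

We return to the semigroup $\{T_t\}_{t\in\J_+}$ and the vector $x\in\uu$.
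In the next three statements, $\phi$ is an eigenfunction with character
$\chi$.

\begin{lemma}\label{lift}
Let $S=z_0T_s$ with $(z_0,s)\in G_+$, and let $\qq$ be either
$\pp\setminus\{0\}$ or $\{p\in\pp:p(1)=1\}$. Suppose that $p(S)$ has
dense range for every $p\in\qq$. Then there is $\theta:\qq\to\R$ such
that
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] $e^{i\theta(p)}=\phi(p(S)x)$ and
$\theta(pq)=\theta(p)+\theta(q)$ for $p,q\in\qq$;
\item[\rm(b)] for each $\epsilon>0$, every $y\in\uu$ has a neighborhood
$V$ in $X$ such that $|\theta(p)-\theta(q)|\leq\epsilon$ whenever
$p,q\in\qq$ and $p(S)x,\,q(S)x\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\in\qq$ we have $p(S)\uu\subseteq\uu$, and
\begin{equation}\label{mult}
\phi(p(S)y)=\phi(p(S)x)\,\phi(y)\qquad(y\in\uu).
\end{equation}
Indeed, this is clear for $y\in G_+x$ and extends by continuity. For
$d\geq2$, the set $\qq_d=\{p\in\qq:\deg p\leq d\}$ is an affine space or
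a punctured space of real dimension at least $3$. So it is connected and
simply connected. Hence there is a unique $\theta:\qq\to\R$, continuous
on each $\qq_d$, with $\theta(1)=0$ and $e^{i\theta(p)}=\phi(p(S)x)$. By
(\ref{mult}), the continuous function
$q\mapsto\theta(pq)-\theta(p)-\theta(q)$ on $\qq_d$ has values in
$2\pi\Z$. It vanishes at $q=1$, which proves (a).

For (b), let $\epsilon<1$. Choose a balanced neighborhood $W$ of $0$
such that $V_1=y+W+W$ omits $0$ and $\phi(V_1\cap\uu)$ lies in an arc of
length $\epsilon$. Put $V=y+W$. If $p(S)x,q(S)x\in V$, then the segment
joining these vectors lies in $V_1$. So the segment $[p,q]$ lies in
$\qq$, and $\theta$ varies by at most $\epsilon$ along it.
\end{proof}

\begin{lemma}\label{wind}
{\rm(1)} If $w$ is an exponent, then $\chi(z,t)=1$ whenever $ze^{wt}=1$.

{\rm(2)} If there are no exponents and $\chi=1$ on $\K^*\times\{0\}$,
then $\chi=1$.
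\end{lemma}

\begin{proof}
Let $0<s\in\J$. Take a net $z_\alpha T_{t_\alpha}x\to x$ with
$t_\alpha\to\infty$, and write $t_\alpha+r_\alpha=n_\alpha s$, where
$n_\alpha\in\Z_+$ and $0\leq r_\alpha\leq s$. Passing to a subnet, we
may assume that $r_\alpha\to r$. By joint continuity,
\begin{equation}\label{ret}
z_\alpha T_s^{n_\alpha}x\to T_rx\in\uu,\qquad n_\alpha\to\infty.
\end{equation}

(1) It suffices to show that $\chi(e^{-ws},s)=1$ whenever $s>0$ and
$e^{ws}\in\K$. By Lemma~\ref{range}, we can apply Lemma~\ref{lift} to
$S=e^{-ws}T_s$ and $\qq=\{p:p(1)=1\}$. Let $f$ be as in (\ref{expo}).
Since $f(x)\neq0$, (\ref{ret}) gives
$z_\alpha e^{wsn_\alpha}\to e^{wr}$. Hence $e^{wr}\in\K$ and
$S^{n_\alpha}x\to e^{-wr}T_rx\in\uu$. By Lemma~\ref{lift}, the net
$\theta(\zeta^{n_\alpha})=n_\alpha\theta(\zeta)$ is Cauchy. So
$\theta(\zeta)=0$ and $\chi(e^{-ws},s)=\phi(Sx)=1$.

(2) Apply Lemma~\ref{lift} to $S=T_s$ and $\qq=\pp\setminus\{0\}$. On
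$\K^*$, the function $\theta$ is a continuous homomorphism into $2\pi\Z$,
so it vanishes. By (\ref{ret}), the net
$\theta(z_\alpha\zeta^{n_\alpha})=n_\alpha\theta(\zeta)$ is Cauchy. Thus
$\theta(\zeta)=0$ and $\chi(1,s)=1$. Since $s>0$ is arbitrary, $\chi=1$.
\end{proof}

\begin{lemma}\label{none}
If there are no exponents, then $\chi=1$.
\end{lemma}

\begin{proof}
First, $x$ is supercyclic for $T_1$. Otherwise Lemma~\ref{char} with
$L=\K^*\times\Z$ would give an eigenfunction contradicting
Lemma~\ref{wind}(2).

By Lemma~\ref{range}, $p(T_1)x\in\uu$ for every $p\neq0$. So the linear
map $p\mapsto p(T_1)x$ is injective. The topology it induces on $\pp$ is
a Hausdorff vector space topology in which the monomials are dense. Let
$\theta$ be given by Lemma~\ref{lift} for $S=T_1$ and
$\qq=\pp\setminus\{0\}$. It is additive by (a) and continuous in this
topology by (b). Proposition~\ref{key} shows that $\theta=0$. In
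particular $\chi(z,0)=e^{i\theta(z)}=1$ for $z\in\K^*$, and
Lemma~\ref{wind}(2) applies.
\end{proof}

\begin{proposition}\label{cocomp}
Let $L$ be a closed subgroup of $G$ with $G/L$ compact. Suppose that
$\{ze^{wt}:(z,t)\in L\}$ is dense in $\K_w$ for every exponent $w$. Then
$L_+x$ is dense in $X$.
\end{proposition}

\begin{proof}
If not, Lemma~\ref{char} gives an eigenfunction whose character
$\chi\neq1$ is trivial on $L$. By Lemma~\ref{none}, there is an exponent
$w$. The homomorphism $\Pi(z,t)=ze^{wt}$ from $G$ to
$\K_w\setminus\{0\}$ is continuous, open and onto. This is clear if
$\K_w=\K$, and otherwise it follows from $\J=\R$ and $\im w\neq0$. By
Lemma~\ref{wind}(1), $\chi=\chi_0\circ\Pi$ for a continuous character
$\chi_0$. Since $\chi_0=1$ on the dense set $\Pi(L)$, we get $\chi=1$, a
contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{scal} and \ref{real}}

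\begin{proof}[Proof of Theorem~$\ref{main}$]
If $f$ satisfies (\ref{expo}), then
$f(\Sigma x)=f(x)\{ze^{wt}:(z,t)\in\Sigma\}$. So the condition on
exponents is necessary. Suppose that it holds.

The vector $x$ is supercyclic, since $K\Sigma\subseteq G_+$. Adjoining
the identity to $\Sigma$ adds at most one point to $\Sigma x$, so we may
assume that $\Sigma$ contains the identity. Put $C=\overline{\Sigma x}$
and
$$
E=\{g\in G_+:gx\in C\}.
$$
If $g\in E$, then $g\Sigma x=\Sigma gx\subseteq C$, and so
$gC\subseteq C$. Thus $E$ is a semigroup containing $\Sigma$.

By (F3), the times of the elements of $K\Sigma$ are unbounded. Hence
there is $\sigma\in\Sigma$ whose time exceeds the times of all elements
of $K$. Then $K_1=\sigma K^{-1}$ is a compact subset of $G_+$. Given
$g\in G_+$, choose a net $k_\alpha\sigma_\alpha x\to gx$ with
$\sigma_\alpha\in\Sigma$, $k_\alpha\in K$ and $k_\alpha\to k\in K$. By
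joint continuity,
$$
\sigma\sigma_\alpha x=(\sigma k_\alpha^{-1})(k_\alpha\sigma_\alpha x)
\to\sigma k^{-1}gx .
$$
So $\sigma k^{-1}g\in E$. We have shown that
\begin{equation}\label{synd}
G_+\subseteq EK_1^{-1}.
\end{equation}
Let $L=\overline{EE^{-1}}$. This is a closed subgroup of $G$ containing
$\Sigma$, and $G/L$ is compact by (\ref{synd}). By
Proposition~\ref{cocomp}, $L_+x$ is dense in $X$.

Let $y\in X$ and let $V$ be a neighborhood of $\sigma y$. Choose an open
symmetric neighborhood $O$ of the identity of $G$ and an open set
$V'\ni y$ such that $\sigma O\subseteq G_+$ and
$(\sigma O)V'\subseteq V$. The compact set $K_1^{-1}\cap L$ is covered
by finitely many sets $Oa_jb_j^{-1}$ with $a_j,b_j\in E$. Let $b\in E$
be the product of the $b_j$. By (\ref{synd}),
$L_+\subseteq E(K_1^{-1}\cap L)$, and therefore $bL_+\subseteq OE$.

Since $b$ acts with dense range, $bL_+x$ is dense. Pick $g\in bL_+$ with
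$gx\in V'$, and write $g=oa$ with $o\in O$ and $a\in E$. Then
$$
\sigma ax=(\sigma o^{-1})(gx)\in V\cap C .
$$
As $V$ is arbitrary, $\sigma y\in C$. Thus $C$ contains the dense set
$\sigma X$, and $C=X$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{scal}$]
Put $\Sigma=\Gamma\times s\Z_+$ and
$$
\widetilde\Gamma=\{z\in\K^*:|z|=|\gamma|^r\text{ for some }
\gamma\in\Gamma,\ r\geq0\}.
$$
For $R$ large enough, the compact set
$K=\{z\in\K:R^{-1}\leq|z|\leq R\}\times([0,s]\cap\J)$ satisfies
\begin{equation}\label{hull}
K\Sigma\supseteq\widetilde\Gamma\times\J_+ .
\end{equation}
If $\Gamma$ has elements of modulus $<1$ and of modulus $>1$, then
$\widetilde\Gamma=\K^*$ and $K\Sigma x$ is dense. Theorem~\ref{main}
then gives (1), and also (2) for such $\Gamma$. Here we use that
$e^{ws}$ is independent of the exponent $w$, up to conjugation in the
real case, because all maps $f$ in (\ref{expo}) have the same kernel.

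It remains to prove sufficiency in (2) for the other $\Gamma$. Suppose
that $|\gamma|\leq1$ on $\Gamma$. The density of $\{\gamma e^{wsn}\}$
forces $\re w>0$ and $\widetilde\Gamma=\{z:0<|z|\leq1\}$. Let
$f(y)\neq0$ and take a net $z_\alpha T_{t_\alpha}x\to y$ with
$t_\alpha\to\infty$. Then $z_\alpha e^{wt_\alpha}\to f(y)/f(x)$, so
$z_\alpha\to0$ and eventually $z_\alpha\in\widetilde\Gamma$. Such
vectors $y$ are dense, so $K\Sigma x$ is dense by (\ref{hull}), and
Theorem~\ref{main} applies. If $|\gamma|\geq1$ on $\Gamma$, the same
argument works with $\re w<0$ and $|z_\alpha|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{real}$]
Apply Theorem~\ref{scal} with $\Gamma=\R^*$. The set
$\{\gamma e^{wsn}:\gamma\in\R^*,\ n\in\Z_+\}$ is dense in $\K_w$ unless
$w\notin\R$ and $s\im w\in\pi\mathbb Q$, in which case it lies in
finitely many real lines. Finally, a supercyclic vector of $T_s$ is
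trivially supercyclic for the semigroup.
\end{proof}

\section{Remarks}

In Theorem~\ref{main}, $\Sigma$ need not be closed, finitely generated
or cocompact. The assumption that it is a semigroup cannot be omitted,
even if $K$ has two points.

\begin{example}\label{ex}
Let $B$ be the backward shift on complex $\ell_2$, whose dual has no
eigenvalues, and let $x$ be any supercyclic vector of $B$. There is
$\Gamma\subset\C^*$ such that $\Gamma\cup2\Gamma=\C^*$ and $x$ is not
$\Gamma$-supercyclic for $B$.
\end{example}

\begin{proof}
Let $V=\{y:\|y-e_0\|<1/10\}$, and let $\Gamma$ consist of those
$z\in\C^*$ for which $zB^nx\notin V$ for all $n$. Clearly $x$ is not
$\Gamma$-supercyclic. Suppose that $zB^nx$ and $z'B^{n'}x$ both lie in
$V$. If $n=n'$, then $9/11<|z'/z|<11/9$. If $n<n'$, then
$|zx_{n'}|<1/10$ and $|z'x_{n'}|>9/10$, so $|z'/z|>9$. Hence, for every
$z\in\C^*$, at least one of $z$ and $z/2$ belongs to $\Gamma$.
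\end{proof}

\begin{remark}\label{sharp}
The condition on $\Gamma$ in Theorem~\ref{scal}(1) is necessary for the
conclusion to hold for all operators. The shift $B$ is supercyclic and
has bounded orbits, so it has no $\Gamma$-supercyclic vectors if
$|\gamma|\leq1$ on $\Gamma$. The bilateral backward shift on
$\ell_2(\Z)$ with weights $2$ at positive indices and $1$ elsewhere is
supercyclic \cite[Proposition~2.2]{cem}, and a direct computation shows
that its dual has no eigenvalues. It does not decrease norms, so it has
no $\Gamma$-supercyclic vectors if $|\gamma|\geq1$ on $\Gamma$.
\end{remark}

\begin{remark}
Suppose that there are no exponents. By (\ref{hull}) and
Theorem~\ref{main}, for every multiplicative semigroup
$\Gamma\subseteq\K^*$ a vector $x$ is $\Gamma$-supercyclic for $T_s$ if
and only if $\{zT_tx:z\in\widetilde\Gamma,\ t\in\J_+\}$ is dense. The
set $\widetilde\Gamma$ is one of $\{|z|=1\}$, $\{0<|z|\leq1\}$,
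$\{|z|\geq1\}$ and $\K^*$. So, as $\Gamma$ and $s$ vary, at most four
different sets of $\Gamma$-supercyclic vectors arise. For sets $\Gamma$
that are not closed under multiplication, we do not settle Question~3 of
\cite{cem}.
\end{remark}

\small
\begin{thebibliography}{99}
\itemsep=-2pt

\bibitem{ab}A.~Abbar, {\it $\Gamma$-supercyclicity for strongly
continuous semigroups}, Complex Anal. Oper. Theory {\bf13} (2019),
3923--3942

\bibitem{bm}F.~Bayart and \'E.~Matheron, {\it Dynamics of linear
operators}, Cambridge University Press, 2009

\bibitem{bg}L.~Bernal-Gonz\'alez and K.-G.~Grosse-Erdmann, {\it Existence
and nonexistence of hypercyclic semigroups}, Proc. Amer. Math. Soc.
{\bf135} (2007), 755--766

\bibitem{cem}S.~Charpentier, R.~Ernst and Q.~Menet, {\it
$\Gamma$-supercyclicity}, J. Funct. Anal. {\bf270} (2016), 4443--4465;
arXiv:1509.04912

\bibitem{cmp}J.~Conejero, V.~M\"uller and A.~Peris, {\it Hypercyclic
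behaviour of operators in a hypercyclic $C_0$-semigroup}, J. Funct. Anal.
{\bf244} (2007), 342--348

\bibitem{he}G.~Herzog, {\it On linear operators having supercyclic
vectors}, Studia Math. {\bf103} (1992), 295--298

\bibitem{ho}L.~H\"ormander, {\it The analysis of linear partial
differential operators I}, 2nd edition, Springer, 1990

\bibitem{lm}F.~Le\'on-Saavedra and V.~M\"uller, {\it Rotations of
hypercyclic and supercyclic operators}, Integral Equations Operator
Theory {\bf50} (2004), 385--391

\bibitem{lry}J.~Li, Y.~Ruan and Y.~Yang, {\it Weighted orbits of
hypercyclic vectors on F-spaces}, arXiv:2611.04629

\bibitem{ma}\'E.~Matheron, {\it Subsemigroups of transitive semigroups},
Ergodic Theory Dynam. Systems {\bf32} (2012), 1043--1071

\bibitem{sh08}S.~Shkarin, {\it Universal elements for non-linear
operators and their applications}, J. Math. Anal. Appl. {\bf348} (2008),
193--210

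\bibitem{sh11}S.~Shkarin, {\it Hypercyclic and mixing operator
semigroups}, Proc. Edinb. Math. Soc. {\bf54} (2011), 761--782;
arXiv:1209.0974

\bibitem{sh}S.~Shkarin, {\it On supercyclicity of operators from a
supercyclic semigroup}, J. Math. Anal. Appl. {\bf382} (2011), 516--522;
arXiv:1209.0976 (numbering as in the arXiv version)

\end{thebibliography}
\end{document}
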